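# Deciding Event Structure Equivalences for Multiparty Sessions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Global types for multiparty sessions denote prime event structures. We study when two such denotations can be compared effectively. Isomorphism is decidable for well-formed global types, namely those that are projectable and bounded. It is undecidable if boundedness is dropped, and hence undecidable for unfoldings of finite 1-safe Petri nets. Hereditary history-preserving bisimilarity is undecidable already for well-formed types, although their event structures are tree-like and have a decidable monadic second-order theory.

## 1. Introduction

A multiparty session is a structured conversation among a fixed set of participants. Its protocol is described by a *global type*, from which the behaviour of each participant is obtained by projection [10]. Two conditions are usually imposed on global types. *Projectability* makes the protocol implementable, and *boundedness* prevents a participant from being postponed forever.

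The syntax of a global type orders communications that are in fact independent. Castellani, Dezani-Ciancaglini and Giannini [3] removed this artificial order by interpreting global types as prime event structures. Their notion of equivalence is isomorphism of configuration domains, which disregards the names of participants and messages. Castellani and Giannini [4] then looked for semantic counterparts of projectability and boundedness.

In this paper we ask whether this semantics can be used algorithmically. Given two protocols, can we decide whether they have the same causal and branching structure, once some or all names are hidden? We consider isomorphism and hereditary history-preserving (hhp) bisimilarity [1], and we prove the following.

**Main Theorem.**

1. *For projectable and bounded global types, isomorphism of event structures is decidable, with or without labels. So is the monadic second-order (MSO) theory of each event structure.*
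2. *For projectable global types, isomorphism is undecidable, even without labels. Consequently, isomorphism of the event structures of finite 1-safe Petri nets is undecidable.*
3. *For projectable and bounded global types, hhp-bisimilarity of labelled event structures is undecidable.*

Thus boundedness, which was introduced to obtain progress, is also what makes the equivalence of [3] decidable. The third statement shows that this does not extend to bisimulation. The classical undecidability proof for hhp-bisimilarity [12] uses events arranged in a grid, and we show that well-formed types cannot produce such events. Our reduction uses instead two subsystems that meet once, in a single initial check, and otherwise run independently.

The paper is organised as follows. Sections 2 and 3 recall global types and their event structures. Section 4 proves the first statement. Section 5 prepares the two reductions, which are carried out in Sections 6 and 7. Section 8 discusses related work, and the Appendix contains four technical proofs.

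## 2. Networks and Global Types

We use the calculus of [3], where $\mathsf p,\mathsf q,\mathsf r$ range over participants and $\lambda$ over messages.

**Definition 2.1 (Processes and global types).** Processes and global types are the regular trees generated coinductively by

$$P ::= \bigoplus_{i\in I}\mathsf q!\lambda_i;P_i \;\mid\; \sum_{i\in I}\mathsf q?\lambda_i;P_i \;\mid\; \mathbf 0 \qquad\qquad G ::= \mathsf p\to\mathsf q:\boxplus_{i\in I}\lambda_i;G_i \;\mid\; \mathsf{End}$$

where $I$ is finite and non-empty, the $\lambda_i$ are distinct, and $\mathsf p\ne\mathsf q$.

A *network* $N$ assigns processes to finitely many participants. A participant whose process starts with an input from $\mathsf q$ or an output to $\mathsf q$ *addresses* $\mathsf q$. If $\mathsf p$ offers $\mathsf q!\lambda$ and $\mathsf q$ offers $\mathsf p?\lambda$, the network can perform the *communication* $\mathsf{pq}\lambda$ on the *channel* $\{\mathsf p,\mathsf q\}$. A *run* is a sequence of communications that $N$ can perform, and is finite unless stated otherwise. The networks reachable from $N$ are its *states*. There are finitely many of them.

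Two communications are *independent* if they share no participant. The equivalence $\sim$ is generated by swapping adjacent independent communications. The *causal order* of a run is generated by placing each occurrence below every later occurrence that shares a participant with it. We write $\sigma@\mathsf p$ for the sequence of actions of $\mathsf p$ in $\sigma$. Two runs $\sigma,\tau$ *agree* if, for each $\mathsf p$, one of $\sigma@\mathsf p$ and $\tau@\mathsf p$ is a prefix of the other.

**Definition 2.2 (Well-formedness).** The projection of $G$ on $\mathsf r$ is defined coinductively. It is $\mathbf 0$ if $\mathsf r$ does not occur in $G$. Otherwise, let $G=\mathsf p\to\mathsf q:\boxplus_i\lambda_i;G_i$.

- If $\mathsf r=\mathsf p$ or $\mathsf r=\mathsf q$, the projection is the corresponding output or input choice, followed by the projections of the $G_i$.
- If not, $\mathsf r$ must occur in every $G_i$, and all the $G_i$ must have the same projection on $\mathsf r$. This is the projection of $G$.

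The type $G$ is *projectable* if all its projections exist. It is *bounded* if, in each subtree, the first occurrences of each participant have bounded depth. It is *well formed* if it is projectable and bounded.

We write $N_G$ for the network of projections of $G$. A network typed by $G$ in [3] differs from $N_G$ only by input branches that are never used, so it has the same runs. Every path of $G$ is a run of $N_G$. If $G$ is well formed, then along any maximal path every participant that has not terminated eventually communicates.

We shall construct projectable types by *scheduling* a network. This means unfolding it into a regular tree, selecting at each node a channel whose two ends offer the same messages. Suppose that every participant not terminated at a node occurs below that node. Then the processes satisfy the clauses of Definition 2.2, so the tree is a projectable type whose network is the given one.

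**Lemma 2.3.** *Let $G$ be projectable and let $\tau$ be a finite or infinite run of $N_G$.*

1. *Some maximal path of $G$ agrees with $\tau$.*
2. *If $\tau$ is finite, it is a prefix, up to $\sim$, of a path of $G$.*

## 3. Event Structures and their Equivalences

A *prime event structure* (PES) is a set of events with a causality order $\le$ and an irreflexive, symmetric conflict relation that is inherited upwards [14]. A *configuration* is a finite, downward-closed, conflict-free set of events. We write $[e]$ for $\{d\mid d\le e\}$.

**Definition 3.1 (Event structure of a network).** The events of $\mathcal S(N)$ are the $\sim$-classes of runs whose causal order has a greatest element. Causality is the prefix order up to $\sim$. Two events are in conflict if their runs do not agree.

We put $\mathcal S(G)=\mathcal S(N_G)$. By Lemma 2.3(2), this is the PES associated with $G$ in [3]. As usual, configurations correspond to $\sim$-classes of runs [7], and we identify the two.

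A *cell* is a maximal set of events with the same strict past and the same channel. Each participant addresses one partner at a time. Hence the minimal conflicts are the pairs of distinct events of a cell, and every conflict is inherited from such a pair.

An *observation* maps communications to a finite set of labels. Each event is labelled by the observation of its last communication. A constant observation gives the unlabelled case, in which isomorphism of PESs is the same as isomorphism of configuration domains [14]. The observation is part of the input of our decision problems.

**Definition 3.2 (Hhp-bisimilarity [1]).** A *position* between two labelled PESs is a label-preserving order isomorphism $f:X\to X'$ between configurations. An *hhp-bisimulation* is a non-empty set $R$ of positions such that:

1. $R$ is closed under restriction to subconfigurations;
2. each $f:X\to X'$ in $R$ extends within $R$ to any configuration obtained by adding an event to $X$, and symmetrically for $X'$.

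The restrictions of an isomorphism form an hhp-bisimulation.

**Example 3.3.** Let

$$G=\mathsf p\to\mathsf q:(\mathit{more};G\boxplus \mathit{done};G')\qquad G'=\mathsf r\to\mathsf s:(\mathit{more};G'\boxplus \mathit{done};\mathsf q\to\mathsf r:\lambda).$$

The type $G$ is projectable but not bounded. The communication $\mathsf{qr}\lambda$ gives one event for each pair of numbers of iterations of the two loops. These events form a grid.

## 4. Isomorphism for Well-formed Global Types

We first show that no event of a well-formed type depends on two long independent histories. We then use this fact to lay the event structure out along a regular tree.

### 4.1. Loops and Concurrency

**Definition 4.1 (Separating network).** A network is *separating* if the following holds whenever a state $M$ has a non-empty run $w$ leading back to $M$. No run from $M$ contains a communication between a participant of $w$ and a participant outside $w$.

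**Lemma 4.2.** *If $G$ is well formed, then $N_G$ is separating.*

*Proof.* Let $\sigma$ lead to $M$, and let $C$ be the set of participants of $w$. Suppose that a run from $M$ contains a crossing communication, and that the first one is between $\mathsf p\notin C$ and $\mathsf r\in C$. Let $v$ consist of the earlier communications of that run that lie outside $C$. Then $\tau=\sigma vwww\cdots$ is a run. After $\sigma v$, the participant $\mathsf p$ addresses $\mathsf r$ and takes no further part in $\tau$.

Take a maximal path of $G$ that agrees with $\tau$. By boundedness, on this path $\mathsf p$ performs all of $\tau@\mathsf p$ and then communicates with $\mathsf r$. So the path uses the channel $\{\mathsf p,\mathsf r\}$ more often than $\tau$ does. But $\tau@\mathsf r$ is infinite, so the actions of $\mathsf r$ on the path form a prefix of $\tau@\mathsf r$. This is a contradiction. ∎

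**Lemma 4.3.** *Let $N$ be separating, with at most $K$ states. If $e\le g$ in $\mathcal S(N)$, then fewer than $K$ events of $[g]$ are incomparable with $e$.*

*Proof.* List $[g]$ as a run in three parts: the events below $e$, the set $D$ of events incomparable with $e$, and the rest. If $|D|\ge K$, the second part contains a loop $w$ from some state $M$. The participants of $e$ do not occur in $w$.

After $M$, every communication lies either inside or outside the set of participants of $w$. Two communications that share a participant lie on the same side. A causal chain from an event of $w$ to $g$ therefore puts $g$ inside, whereas a chain from $e$ to $g$ puts it outside. ∎

### 4.2. The Decision Procedure

The *height* $h(e)$ is the number of events in a longest chain ending in $e$. The *Foata word* of a configuration is $Y_1\cdots Y_m$, where $Y_i$ is the set of communications of its events of height $i$. This word determines the configuration [7].

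We identify an event $e$ with the Foata word of $[e]$. The set $W$ of these words is effectively regular. Indeed, an automaton need only remember the state of the network, the last letter, and the communications that are maximal so far. Let $T$ be the prefix closure of $W$, viewed as a tree.

**Lemma 4.4.** *Let $N$ and $K$ be as in Lemma 4.3. If $g$ covers $e$, or lies in the cell of $e$, then $e=wx$ and $g=wy$ for some words $w,x,y$ with $1\le |x|,|y|\le 2K$. Moreover, if $wx,wy\in W$ with $x,y$ non-empty, each of the two relations is a decidable property of $(x,y)$ alone.*

*Proof.* Events of a cell differ only in their last letter. Suppose that $g$ covers $e$. Then $[g]\setminus[e]$ consists of $g$ and fewer than $K$ events incomparable with $e$, so $h(g)\le h(e)+K$.

Let $d$ be one of these incomparable events. Every event of $[e]\setminus[d]$ is incomparable with $d$, so there are fewer than $K$ of them. Hence $h(d)>h(e)-K$. The two words thus coincide on their first $\max(0,h(e)-K)$ letters.

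For the last claim, prefixing by $w$ can be cancelled modulo $\sim$. So $wx\le wy$ exactly when $x$ is a prefix of $y$ up to $\sim$, and all intermediate events then occur in $y$. Similarly, the two events share a cell exactly when $x$ and $y$ differ at most in their last message. ∎

In particular, the Hasse diagram of $\mathcal S(N)$ has bounded tree-width.

**Theorem 4.5 (Decidability).** *For separating networks, and in particular for well-formed global types, the MSO theory of the labelled event structure is decidable, and so is isomorphism of labelled event structures.*

*Proof.* We use Rabin's theorem that the MSO theory of the full tree over a finite alphabet is decidable [16]. By Lemma 4.4, events, labels, covering and cells are MSO-definable in the full tree over the alphabet of Foata words. Causality is the reflexive and transitive closure of covering, and conflict is inherited from cells. This proves the first claim.

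Consider now $N_1$ and $N_2$, with a common bound $K$. An isomorphism preserves heights. It therefore induces an isomorphism of rooted trees $T_1\to T_2$ that maps $W_1$ onto $W_2$ and preserves and reflects labels, covering and cells. Conversely, any such tree isomorphism restricts to an isomorphism of the PESs.

The graph of a tree isomorphism is a set $Z$ of pairs of words of equal length. We regard it as a subset of the full tree over pairs of letters. The required properties are as follows.

- $Z$ contains the root and is prefix-closed.
- At each $(w_1,w_2)\in Z$, the children in $Z$ form a bijection between the children of $w_1$ in $T_1$ and those of $w_2$ in $T_2$.
- At each node of $Z$, the two components agree on membership in $W_i$ and on labels.
- Take a node of $Z$ and two proper descendants in $Z$ within distance $2K$ of it. Their first components are related by covering, or share a cell, exactly when their second components do.

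By Lemma 4.4, the last condition accounts for all related pairs and is MSO-expressible. So the existence of $Z$ is decidable. ∎

The theorem is not tied to a particular projection. Call a network *live* if no participant waits forever in a run that eventually uses every enabled channel. Live networks are separating. Indeed, the run $\sigma vwww\cdots$ in the proof of Lemma 4.2 can be made fair by interleaving communications outside $C$, and $\mathsf p$ still waits forever.

## 5. Stack Systems and Checks

Our reductions start from a connectivity problem. They share a protocol fragment that tests linear equations on hidden bits.

### 5.1. Stack Systems

**Definition 5.1 (Stack system).** A *stack system* consists of a finite set $Q$ containing distinct states $q_{\rm in}$ and $q_{\rm fin}$, a finite alphabet $\Gamma$, and finitely many rules $(q,o_1,o_2,q')$. Each $o_i$ pushes or pops a specified letter on stack $i$.

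A *snapshot* is a triple $(q,u_1,u_2)\in Q\times\Gamma^*\times\Gamma^*$, with the tops of the stacks on the right. Two snapshots are *adjacent* if a rule transforms one into the other. A *solution* is a map $x$ from snapshots to $\mathbb F_2$ that is equal on adjacent snapshots and satisfies

$$x(q_{\rm in},\epsilon,\epsilon)=0,\qquad x(q_{\rm fin},\epsilon,\epsilon)=1 .$$

A solution exists exactly when these two snapshots are not connected by a chain of adjacencies.

**Lemma 5.2.** *It is undecidable whether a stack system has a solution.*

### 5.2. Checks

The projection of Definition 2.2 does not let a participant pass on what it has learnt, because third parties must behave identically in all branches. We therefore let participants make arbitrary *reports*. A participant that has lied reveals this through the order of its next two actions.

A *check* involves a *judge* $\mathsf j$, three helpers $\mathsf z,\mathsf y_0,\mathsf y_1$ that take part only in the checks of $\mathsf j$, and a list of distinct *witnesses*. It consists of the following steps, where unspecified messages are a fixed dummy.

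1. $\mathsf j\to\mathsf z$: the name of a *test*, chosen freely from a finite set.
2. $\mathsf y_0\to\mathsf z$. This communication is the *marker*.
3. Each witness $\mathsf t$ in turn sends $\mathsf j$ a report, chosen freely from a finite set. According to its own history, it then either *consents*, by doing $\mathsf t\to\mathsf j;\ \mathsf z\to\mathsf t$, or *objects*, by doing $\mathsf z\to\mathsf t;\ \mathsf t\to\mathsf j$.
4. $\mathsf j\to\mathsf y_b;\ \mathsf j\to\mathsf y_{1-b}$. The *verdict* $b\in\mathbb F_2$ depends on the test and the reports.
5. $\mathsf y_0\to\mathsf y_1$.

The actions of each participant depend only on its own history, as projectability requires.

Certain communications outside checks are called *probes*. The message of a probe is either $\mathit{idle}$ or a pair consisting of a *type* and a *value* in $\mathbb F_2^d$. A witness may report on a probe in which it took part. The report then ranges over all probe messages, and the witness objects if the report is false.

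A test consists of a *guard*, which is a condition on the reports that ignores values, and an equation $\varphi=\kappa$. Here $\varphi$ is a linear form in the reported values and $\kappa\in\mathbb F_2$.

Each reduction builds two networks $N_0$ and $N_1$ that differ only in their verdicts. If the guard holds, the verdict is $\varphi$ in $N_0$ and $\varphi+\kappa$ in $N_1$. Otherwise it is $0$. Values influence behaviour only through verdicts and the truth of reports. Both networks come from projectable types in which each check is a contiguous block. The observation erases the values in probes and reports, and the receivers in step 4. It keeps everything else.

A check in a configuration is *binding* if nobody objects, the guard holds, and step 4 has begun. An *offset assignment* $\theta$ gives each probe a vector in $\mathbb F_2^d$, which is zero for idle probes. It *passes* a binding check if the offsets of the reported probes satisfy $\varphi=\kappa$.

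For a configuration $X$, we define $X^\theta$ by adding $\theta(e)$ to the value of each probe $e$ and of each report on $e$, and recomputing the verdicts as in the other network.

**Lemma 5.3 (Offsets).**

1. *If $\theta$ passes all binding checks of $X$, then $X^\theta$ is a configuration of the other network, and the correspondence of occurrences is a position $f_{X,\theta}$. This construction commutes with restriction, and $(X^\theta)^\theta=X$.*
2. *For any position $f$, the offsets $\mathrm{value}(f(e))-\mathrm{value}(e)$ pass all binding checks in the domain of $f$.*

*Proof.* In a given check, let $\mu$ be the marker and let $\nu$ be the last communication of $\mathsf j$ in step 3. By Lemma 2.3(2), causal chains between events of the check stay within it.

If a witness objects, its two communications link $\mu$ to $\nu$. If nobody objects, the only events of step 3 above $\mu$ are those of $\mathsf z$. Hence

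$$\mu\le\nu\iff\text{some witness objects.}\tag{$*$}$$

(1) Adding offsets preserves the truth of reports, so it preserves objections and guards. The only possible change in the sequence of channels is thus an exchange of the receivers in step 4. By hypothesis, this happens only in checks where somebody objects.

In such a check, the preceding events of $\mathsf y_0$ and $\mathsf y_1$ are both below or equal to $\mu$, and hence below $\nu$. Both helpers are therefore ready for either order. In both orders, the first event of step 4 has $\nu$ as its only immediate cause, and the second has the first. All later events of $\mathsf j,\mathsf y_0,\mathsf y_1$ lie above the second, thanks to step 5. So the exchange changes neither the causal order nor the labels.

Each rewritten communication depends only on its causal past and on the offsets in that past. This gives compatibility with restriction. Rewriting twice restores all values and verdicts.

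(2) The position $f$ maps the $n$-th event on each channel outside step 4 to the $n$-th event on the same channel. It does the same for the sequence of step 4 events of each judge. It thus maps a check to the corresponding check, with the same test and the same reports up to values.

By $(*)$, a binding check is mapped to a binding check, so the reports are true in both. When nobody objects, the first event of step 4 lies above $\mu$ exactly when $b=0$. The two verdicts are therefore equal, which is the required equation. ∎

## 6. Isomorphism for Projectable Global Types

Fix a stack system. We build two independent *sides*, each of which generates a stack and samples it twice. Samples from the two sides meet in a probe, whose offset represents the value of a solution.

Side $i\in\{1,2\}$ has a *keeper* $\mathsf k_i$ and two *lanes* $l\in\{0,1\}$. Lane $l$ has participants $\mathsf p_{il}$ and $\mathsf r_{il}$.

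- The keeper sends $\mathsf p_{il}$ letters of $\Gamma$, until it closes this channel by sending $\mathit{stop}$.
- The participant $\mathsf p_{il}$ sends $\mathsf r_{il}$ the message $\mathit{wait}$, until it closes this channel by sending $\mathit{go}$.

All these choices are free. The keeper and each $\mathsf p_{il}$ alternate between their two channels while both are open, and then use the remaining one. The keeper starts with lane 1, $\mathsf p_{i1}$ starts with the keeper, and $\mathsf p_{i0}$ starts with $\mathsf r_{i0}$.

Once their channels are closed, $\mathsf r_{1l}$ sends $\mathsf r_{2l}$ a non-idle probe, with type in $Q$ and value $c_l\in\mathbb F_2$. The session ends with one check, which has the following witnesses.

- Each $\mathsf r_{1l}$ reports on its probe and consents if the report is true.
- Each $\mathsf p_{il}$ makes a dummy report. It consents if its last two messages before the check were $\mathit{go}$ and then $\mathit{stop}$.
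- Each $\mathsf k_i$ reports a parity, a letter and a Boolean. It consents if it has sent $u\cdot\mathit{stop}\cdot\mathit{stop}$ with $u\in\Gamma^+$, and the report gives the parity of $|u|$, the last letter of $u$, and whether $|u|=1$.

For a probe $e$ of type $q$, let $s(e)=(q,u_1,u_2)$, where $u_i$ is the word of letters sent by $\mathsf k_i$ in $[e]$.

Suppose that nobody objects, and that $\mathsf k_i$ has sent the word $u$. Each lane of side $i$ said $\mathit{go}$ directly after its last letter, or at the very start if it received none. So the probe of lane $|u|\bmod 2$ sees $u$ on side $i$, and the other probe sees $u$ without its last letter. The reports therefore determine the guards of the following three tests.

| Guard | Equation |
|---|---|
| the snapshots of the two probes are adjacent | $c_0+c_1=0$ |
| the snapshot of lane 0 is $(q_{\rm in},\epsilon,\epsilon)$ | $c_0=0$ |
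| the snapshot of lane 0 is $(q_{\rm fin},\epsilon,\epsilon)$ | $c_0=1$ |

This defines $N_0$ and $N_1$, each with 14 participants.

**Lemma 6.1.** *Both networks come from projectable global types. If the stack system has a solution, their labelled PESs are isomorphic. If their labelled PESs are hhp-bisimilar, the stack system has a solution.*

*Proof.* The channels of a side form a path. A participant with an open channel addresses a neighbour along an open channel. So, as long as some channel is open, two neighbours address each other.

We schedule side 1 until its channels are closed, always selecting the first enabled channel in a fixed order. We then schedule side 2, the two probes and the check. From every node, choosing $\mathit{stop}$ and $\mathit{go}$ leads to termination of all participants. The schedule is therefore a projectable type.

Given a solution $x$, put $\theta(e)=x(s(e))$. This offset depends only on the labels in $[e]$, and it passes every binding check. By Lemma 5.3(1), the positions $f_{X,\theta}$ glue together to an isomorphism.

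For the last claim, let $s=(q,u_1,u_2)$ be a snapshot whose stack heights have equal parity. There is a unique probe $e_s$ with snapshot $s$ and value $0$ such that, on each side, its past contains no $\mathit{stop}$ and a single $\mathit{go}$, made directly after the letters of $u_i$.

If $s$ and $s'$ are adjacent, then $e_s$ and $e_{s'}$ lie in a common configuration with a binding check of the first test. To obtain it, each keeper sends the longer of its two words, say of length $n$. The lanes say $\mathit{go}$ after $n-1$ and $n$ letters, and $\mathit{wait}$ earlier. The keeper then stops twice, and all reports are true. In the same way, using words of length 1, the probes of the initial and final snapshots lie in configurations with binding checks of the second and third tests.

Let $R$ be an hhp-bisimulation, and take a position in $R$ whose domain is $[e_s]$ for the initial snapshot $s$. Extending it to a binding check shows, by Lemma 5.3(2), that $e_s$ has offset $0$. For an adjacent $s'$, we extend the position to the common configuration and restrict it to $[e_{s'}]$. The offset of $e_{s'}$ is again $0$. If repeating this step reached the final snapshot, the third test would be violated. So a solution exists. ∎

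Labels can be encoded in the sizes of cells.

**Lemma 6.2.** *From projectable $G_0,G_1$ and an observation, one can construct projectable $G_0^\sharp,G_1^\sharp$ on the same participants with the following properties.*

1. *If $\mathcal S(G_0)$ and $\mathcal S(G_1)$ are isomorphic as labelled PESs, then $\mathcal S(G_0^\sharp)$ and $\mathcal S(G_1^\sharp)$ are isomorphic.*
2. *If $\mathcal S(G_0^\sharp)$ and $\mathcal S(G_1^\sharp)$ are isomorphic as unlabelled PESs, then $\mathcal S(G_0)$ and $\mathcal S(G_1)$ are hhp-bisimilar as labelled PESs.*

**Theorem 6.3 (Undecidability of isomorphism).** *Isomorphism of unlabelled event structures is undecidable for projectable global types with 14 participants. It is also undecidable for unfoldings of finite 1-safe Petri nets.*

*Proof.* By Lemmas 6.1 and 6.2, the structures $\mathcal S(G_0^\sharp)$ and $\mathcal S(G_1^\sharp)$ are isomorphic exactly when the stack system has a solution. Apply Lemma 5.2.

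A network is a finite 1-safe net. It has a place for each participant and subprocess, and a transition for each matching output and input. The event structure of its unfolding is $\mathcal S(N)$. ∎

## 7. Hhp-bisimilarity for Well-formed Global Types

In Section 6, a probe sees both stacks. Lemma 4.3 rules this out for well-formed types. We now represent the value of a solution as a sum of two bits, one held by each side. At each step both bits change by a common *pad*. The sides can compare pads only in their initial check, to which a bisimulation can always backtrack.

### 7.1. Pads

Let $H$ be the graph obtained from $Q$ by joining $q$ to $q'$ with a fresh path of ten edges for each rule $(q,o_1,o_2,q')$. The edges of $H$ are the *pads*. Let $\hat u$ be the word $u$ with each letter repeated ten times.

For $i\in\{1,2\}$ we define a graph $B_i$, whose *nodes* are pairs of a vertex of $H$ and a word. It contains all pairs $(q,\hat u)$. Whenever the operation $o_i$ of a rule takes $u$ to $u'$, it also contains a *strand* from $(q,\hat u)$ to $(q',\widehat{u'})$. The strand lies over the path of the rule and performs $o_i$ at each of its ten edges.

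We measure distances between words in the tree $\Gamma^*$. Distinct nodes of $B_i$ over the same vertex of $H$ have words at distance at least 10.

A *scope* $(U,A)$ consists of a set $A$ of at most four pads and a set $U$ of nodes of the disjoint union of $B_1$ and $B_2$. Nodes of $U$ from the same $B_i$ must have words at distance at most 1. A *valuation* of the scope assigns bits $m_v$ to the nodes $v\in U$ and $c_a$ to the pads $a\in A$.

**Lemma 7.1 (Local consistency).** *Suppose that the stack system has a solution $x$. Then one can designate certain valuations of each scope as* admissible*, including the empty valuation, so that:*

1. *restrictions of admissible valuations are admissible;*
2. *an admissible valuation extends admissibly to every larger scope;*
3. *$m_v+m_{v'}+c_a=0$ whenever $v,v'\in U$ are joined by an edge over $a\in A$;*
4. *$m_{v_1}+m_{v_2}=x(q,\epsilon,\epsilon)$ whenever $v_1,v_2\in U$ are the nodes $(q,\epsilon)$ of $B_1$ and $B_2$, with $q\in Q$.*

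### 7.2. The Global Types

Each side has a keeper $\mathsf k$, participants $\mathsf p_0,\mathsf p_1,\mathsf r_0,\mathsf r_1,\mathsf r_*$, and its own judge and helpers. Numerical subscripts of participants are read modulo 2. A side follows the schedule

$$\mathit{pr}_0;\quad \mathit{let}_1;\mathit{pr}_1;\mathit{ch}_0;\quad \mathit{let}_2;\mathit{pr}_2;\mathit{ch}_1;\quad\cdots$$

whose components are as follows.

- In $\mathit{let}_n$, the keeper sends $\mathsf p_n$ any letter of $\Gamma$. We write $w_n$ for the word of the first $n$ letters.
- The probe $\mathit{pr}_n$ goes from $\mathsf p_n$ to $\mathsf r_n$, except that $\mathit{pr}_0$ goes to $\mathsf r_*$. It is either idle, or has a type $(h,a)$ and a value $(m,c)\in\mathbb F_2^2$, where $h$ is a vertex of $H$ and $a$ is a pad. Its *word* is $w_n$. A non-idle probe *names* the pad $a$. It also names $(h,w_n)$ if this is a node of the graph $B_i$ of its side.
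- The check $\mathit{ch}_n$ has witnesses $\mathsf p_n,\mathsf k,\mathsf p_{n+1}$, in this order.

In $\mathit{ch}_n$, the participants $\mathsf p_n$ and $\mathsf p_{n+1}$ report on $\mathit{pr}_n$ and $\mathit{pr}_{n+1}$. Each consents if its report is true and all its earlier probes were idle.

The keeper reports, for all $h,h',a$, whether $(h,w_n)$ and $(h',w_{n+1})$ are joined in $B_i$ by an edge over $a$. It consents if the report is true. These are regular properties of $w_{n+1}$, so finite memory suffices.

A further *root check*, with its own judge and helpers, has the two participants $\mathsf r_*$ as witnesses. They report on the two probes $\mathit{pr}_0$ and consent if truthful.

Every check thus receives two reports on probes. All guards require them to be non-idle, and we write them $(h,a,m,c)$ and $(h',a',m',c')$. The tests are the following.

| Check | Guard | Equation |
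|---|---|---|
| all | $a=a'$ | $c+c'=0$ |
| $\mathit{ch}_n$ | the named nodes are joined over $a$ | $m+m'+c=0$ |
| $\mathit{ch}_n$ | the named nodes are joined over $a'$ | $m+m'+c'=0$ |
| root | $h=h'=q_{\rm in}$ | $m+m'=0$ |
| root | $h=h'=q_{\rm fin}$ | $m+m'=1$ |

The global types $G_0$ and $G_1$ schedule the two probes $\mathit{pr}_0$, then the root check, and then the rounds of the two sides alternately, forever. Each participant either terminates by the end of the root check or occurs periodically. All processes have finite memory and depend only on their own history. Hence both types are well formed. They have 24 participants.

**Lemma 7.2.** *The strict past of $\mathit{pr}_n$ lies within its side. It contains exactly the letters $\mathit{let}_j$ with $j\le n$ and the probes $\mathit{pr}_j$ with $j\le n-2$. It contains no event of $\mathit{ch}_{n-1}$ or $\mathit{ch}_n$.*

*Proof.* The participants of the root check do nothing afterwards, so the past stays within the side. For $j\le n-2$ we have $\mathit{pr}_j\le \mathit{let}_{j+2}\le\mathit{let}_n\le\mathit{pr}_n$. Events scheduled after $\mathit{pr}_n$ are not below it.

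It remains to exclude $\mathit{pr}_{n-1}$. The events of the side scheduled between the two probes are $\mathit{let}_n$ and, if $n\ge2$, those of $\mathit{ch}_{n-2}$. In this check $\mathsf p_{n-1}$ is the last witness, so $\mathsf p_n$ and $\mathsf k$ finish before any event above $\mathit{pr}_{n-1}$ occurs. Thus neither $\mathit{let}_n$ nor $\mathit{pr}_n$ lies above $\mathit{pr}_{n-1}$. ∎

Call a non-idle probe *clean* if all probes strictly below it are idle. By Lemma 7.2, a configuration has at most two clean probes on each side, and two such probes have consecutive indices. The nodes and pads named by the clean probes of a configuration $X$ therefore form a scope, the *scope of $X$*. The two probes reported in a binding check are always clean.

### 7.3. Correctness of the Reduction

**Lemma 7.3.** *If the stack system has a solution, then $\mathcal S(G_0)$ and $\mathcal S(G_1)$ are hhp-bisimilar.*

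*Proof.* An admissible valuation of the scope of $X$ defines offsets $\theta$ as follows. A clean probe naming $v$ and $a$ gets $(m_v,c_a)$. A clean probe naming only $a$ gets $(0,c_a)$. All other probes get zero.

These offsets pass every binding check. For the first test this holds because each pad has a single variable. For the other tests it follows from Lemma 7.1(3) and (4).

Let $R$ consist of all the resulting positions $f_{X,\theta}$. Whether a probe is clean, and what it names, depend only on its past. So $R$ is closed under restriction by Lemma 7.1(1). When an event is added to $X$, Lemma 7.1(2) extends the valuation to the new scope, and hence extends the position. The symmetric condition holds because $X^\theta$ has the same scope as $X$ and $(X^\theta)^\theta=X$. ∎

**Lemma 7.4.** *If $\mathcal S(G_0)$ and $\mathcal S(G_1)$ are hhp-bisimilar, then the stack system has a solution.*

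*Proof.* Let $R$ be an hhp-bisimulation. A *pebbling* is a position in $R$ with domain $[e_1]\cup[e_2]$, where $e_i$ is a clean probe of side $i$. We write $(m_i,c_i)$ for the offset of $e_i$.

*Moving a pebble.* Choose a side $i$, a parent or child $w'$ of the word of $e_i$, a type, and a test of that side. By Lemma 7.2, the domain extends to a configuration containing:

- a clean probe $e'$ with word $w'$ and the chosen type;
- the check between $e_i$ and $e'$, with the chosen test and no objection.

Indeed, $[e_i]$ fixes neither this probe nor this check. We follow the schedule of the side, making the other probes idle and the reports in this check true.

Extend the position to this configuration, and restrict it to $[e']\cup[e_{3-i}]$. We obtain a pebbling in which the offset of $e_{3-i}$ is unchanged. If the guard holds, the offsets of $e_i$ and $e'$ satisfy the equation of the test, by Lemma 5.3(2).

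Likewise, in a pebbling where both words are empty, the offsets satisfy every root test whose guard holds.

*Comparing pads.* Suppose that $e_1$ and $e_2$ name the same pad. Move each pebble to the empty word, always keeping this pad and using the first test. The offsets $c_1$ and $c_2$ are preserved, and the first test of the root check equates them. Hence $c_1=c_2$ already in the original pebbling.

*Following a path.* Suppose that there is no solution, so that the initial and final snapshots are connected. Replace each adjacency in a connecting chain by its two strands. We get a walk $a_1\cdots a_t$ in $H$ that lifts to a walk from $(q_{\rm in},\epsilon)$ to $(q_{\rm fin},\epsilon)$ in each $B_i$.

Start from a pebbling whose probes both have type $(q_{\rm in},a_1)$ and the empty word. The root check gives $m_1+m_2=0$.

Before step $j$, both pebbles name $a_j$ and the current nodes of their walks. Move each of them to the next node, now naming $a_{j+1}$, or any pad if $j=t$. Use the test for an edge over $a_j$. Then $m_i$ changes by the old offset $c_i$. Since $c_1=c_2$, the sum $m_1+m_2$ remains $0$.

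At the end both pebbles name $(q_{\rm fin},\epsilon)$, and the root check requires $m_1+m_2=1$. This is a contradiction. ∎

Lemmas 5.2, 7.3 and 7.4 give our last result.

**Theorem 7.5 (Undecidability of hhp-bisimilarity).** *Hhp-bisimilarity of labelled event structures is undecidable for well-formed global types with 24 participants.*

## 8. Related Work and Conclusions

The event structure semantics studied here is that of [3]. Castellani and Giannini [4] proved that well-formed types for the same network have identical PESs. Our results compare different networks, with some names hidden. When nothing is hidden, both equivalences reduce to equality of the sets of runs, which is decidable.

Madhusudan, Thiagarajan and Yang [13] proved that connectedly communicating processes have a decidable MSO theory. Separating networks are a form of such processes, so the MSO part of Theorem 4.5 is essentially their result combined with Lemma 4.2. The isomorphism part is in the spirit of Courcelle's theorem on equational graphs [6]. Foata words give a direct proof because isomorphisms preserve them as a tree. Pischke and Yoshida [15] recently characterised live sessions by balanced global types with full merging, and the remark after Theorem 4.5 covers live networks in general.

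We know the isomorphism problem for unfoldings of finite 1-safe nets from the work of Chalopin and Chepoi [5], who identify these unfoldings with structures arising from finite special cube complexes. We are not aware of an earlier published solution.

History-preserving bisimilarity, which omits closure under restriction, is decidable for finite safe nets [11, 17]. Fröschle and Hildebrandt [8] proved that bisimilarities with bounded backtracking are decidable too. Jurdziński, Nielsen and Srba [12] proved hhp-bisimilarity undecidable by means of domino games on a grid, and we borrow their use of backtracking to walk through a constraint graph. Sampling neighbouring positions concurrently follows an idea of Gimbert [9]. Hiding an inconsistency in locally consistent parity equations goes back to Cai, Fürer and Immerman [2]. The new ingredients are the checks, which fit these arguments into the most restrictive projection, and the pads, which remove the need for a grid of events.

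For well-formed types, hhp-bisimilarity is thus an undecidable equivalence lying between two decidable ones, isomorphism and history-preserving bisimilarity. Several questions remain. Theorem 7.5 uses labels, and we have not treated its unlabelled version. We have not determined the complexity of the problems in Theorem 4.5, nor the least numbers of participants needed in Theorems 6.3 and 7.5.

## Appendix A

This Appendix contains the proofs of Lemmas 2.3, 5.2, 6.2 and 7.1.

**Proof of Lemma 2.3.** Let $\sigma$ be a finite path that agrees with $\tau$ and leads to a node with channel $\{\mathsf p,\mathsf q\}$. Say that $\mathsf p$ is *behind* if $\sigma@\mathsf p$ is a proper prefix of $\tau@\mathsf p$. If neither participant is behind, every branch preserves agreement.

Suppose that $\mathsf p$ is behind. It addresses $\mathsf q$, so its next action in $\tau$ is on this channel. Then $\tau$ uses the channel more often than $\sigma$, so $\mathsf q$ is behind too. Its next action in $\tau$ belongs to the same communication. The branch for this communication preserves agreement. Iterating proves (1).

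For (2), a participant that is behind has not terminated, so it occurs on some path below the current node. Follow that path up to the first node involving a participant that is behind, and extend it as above. This consumes one communication of $\tau$.

Eventually each $\tau@\mathsf p$ is a prefix of $\sigma@\mathsf p$. The first communication of $\tau$ is then the first action of both its participants in $\sigma$, so it can be moved to the front of $\sigma$. Repeating this proves the claim. ∎

**Proof of Lemma 5.2.** A Turing machine can be simulated by a deterministic machine with two stacks. Each instruction either pushes a letter on one stack, or pops one stack and branches on the letter. Using bottom markers, we may assume that the machine starts in $q_{\rm in}$ with empty stacks. We may also assume that, on halting, it empties them and enters $q_{\rm fin}$, which has no instruction.

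Store each letter twice, and split each instruction into two rules. During these two rules, the other stack receives and then loses a dummy letter. The result is a stack system in which every snapshot has at most one successor and the final snapshot has none.

Of two adjacent snapshots, one therefore reaches the final snapshot if and only if the other does. So a solution exists exactly when the Turing machine does not halt. ∎

**Proof of Lemma 6.2.** Assign distinct numbers $n(o)$ to the labels $o$, all larger than the size of every choice in $G_0$ and $G_1$. After each communication with label $o$, let its sender send its receiver a *tag*. The tag is chosen among $n(o)$ fresh messages, all with the same continuation. This preserves projectability.

A configuration of $\mathcal S(G_i^\sharp)$ amounts to a configuration $X$ of $\mathcal S(G_i)$ together with tags for some events of $X$, including all the non-maximal ones. This description depends only on the labelled PES, which proves (1).

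For (2), an unlabelled isomorphism preserves cells, since it preserves minimal conflicts. Tag events are recognised by the size of their cells. Each original event is the unique immediate cause of exactly one cell of tags, and the size of this cell gives its label. So the isomorphism preserves original events and their labels.

Restrict the isomorphism to each configuration and erase the tags. This gives a set of positions between $\mathcal S(G_0)$ and $\mathcal S(G_1)$ that is closed under restriction. To extend such a position by an event, first supply the missing tags, then add the event and apply the isomorphism or its inverse. The set is therefore an hhp-bisimulation. ∎

**Proof of Lemma 7.1.** Consider nodes $v_1\in B_1$ and $v_2\in B_2$ over the same vertex of $H$. If the vertex is in $Q$, they determine a snapshot. Otherwise their strands determine two adjacent snapshots. In both cases $x$ gives a bit $x(v_1,v_2)$. This bit is unchanged when both nodes slide along their strands over the same edges.

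Fix a scope $(U,A)$. Each component $D$ of the graph $(V(H),A)$ is a tree with at most four edges, and contains at most one state of $Q$. Its *base* is this state if there is one, and any of its vertices otherwise.

Every node over $D$ slides along its strand, over edges of $D$, to a node over the base. This moves its word by at most 4. Two nodes of $U$ from the same $B_i$ therefore arrive at words at distance at most $4+1+4<10$. So they arrive at the same node, which we call $v_i(D)$.

For $v,v'\in U$ over $D$, define $\delta(v,v')$ to be $0$ if they belong to the same $B_i$, and $x(v_1(D),v_2(D))$ otherwise. Then

$$\delta(v,v')+\delta(v',v'')=\delta(v,v'').$$

The bit $\delta(v,v')$ does not depend on the choice of base, and does not change when the scope grows. Indeed, the base can change only if $D$ contains no state of $Q$. In that case the old and new bases lie on the path of one rule, along which $x$ is invariant.

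Call a valuation admissible if, for all $v,v'\in U$ over a common component $D$,

$$m_v+m_{v'}+\sum_{a\in\pi(v,v')}c_a=\delta(v,v'),$$

where $\pi(v,v')$ is the path in $D$ between their vertices. Both sides of this equation are additive in the pair $(v,v')$. Properties (1), (3) and (4) follow directly.

For (2), add one node or one pad at a time.

- Suppose that a node is added. If no old node lies over its component, its bit is arbitrary. Otherwise define its bit by the equation with one old node. Additivity gives the other new equations.
- Suppose that a pad is added. It joins two distinct components, because $H$ has no cycle shorter than ten. If one of them carries no node of $U$, the new bit is arbitrary. Otherwise define it by the equation for one pair of nodes, one over each component. Additivity again gives the rest. ∎

## References

[1] M. A. Bednarczyk. Hereditary history preserving bisimulations or what is the power of the future perfect in program logics. Technical report, Polish Academy of Sciences, 1991.

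[2] J.-Y. Cai, M. Fürer, N. Immerman. An optimal lower bound on the number of variables for graph identification. *Combinatorica* 12, 1992.

[3] I. Castellani, M. Dezani-Ciancaglini, P. Giannini. Event structure semantics for multiparty sessions. arXiv:2201.00221, 2022.

[4] I. Castellani, P. Giannini. Towards a semantic characterisation of global type well-formedness. arXiv:2404.00446, 2024.

[5] J. Chalopin, V. Chepoi. 1-safe Petri nets and special cube complexes: equivalence and applications. *ACM Trans. Comput. Log.* 20, 2019. arXiv:1810.03395.

[6] B. Courcelle. The monadic second-order logic of graphs IV: definability properties of equational graphs. *Ann. Pure Appl. Logic* 49, 1990.

[7] V. Diekert, G. Rozenberg (eds.). *The Book of Traces*. World Scientific, 1995.

[8] S. Fröschle, T. Hildebrandt. On plain and hereditary history-preserving bisimulation. *MFCS*, 1999.

[9] H. Gimbert. Distributed asynchronous games with causal memory are undecidable. *Log. Methods Comput. Sci.* 18, 2022.

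[10] K. Honda, N. Yoshida, M. Carbone. Multiparty asynchronous session types. *J. ACM* 63, 2016.

[11] L. Jategaonkar, A. R. Meyer. Deciding true concurrency equivalences on safe, finite nets. *Theoret. Comput. Sci.* 154, 1996.

[12] M. Jurdziński, M. Nielsen, J. Srba. Undecidability of domino games and hhp-bisimilarity. *Inform. and Comput.* 184, 2003.

[13] P. Madhusudan, P. S. Thiagarajan, S. Yang. The MSO theory of connectedly communicating processes. *FSTTCS*, 2005.

[14] M. Nielsen, G. Plotkin, G. Winskel. Petri nets, event structures and domains, part I. *Theoret. Comput. Sci.* 13, 1981.

[15] K. Pischke, N. Yoshida. Top-down = bottom-up: sound and complete characterisations of liveness by multiparty global protocols. arXiv:2607.21489, 2026.

[16] M. O. Rabin. Decidability of second-order theories and automata on infinite trees. *Trans. Amer. Math. Soc.* 141, 1969.

[17] W. Vogler. Deciding history preserving bisimilarity. *ICALP*, 1991.
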